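\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\oFF}{\overline{\FF}}

\title{An elementary construction for the Zarankiewicz problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conlon used random polynomials and B\'ezout's theorem to prove that the K\H{o}v\'ari--S\'os--Tur\'an bound on the Zarankiewicz number $z(m,n;s,t)$ has the correct order of magnitude whenever $\log_n m \leq t^{1/(s-1)}/s(s-1)$. We give a short proof that covers the larger range $\log_n m \leq t^{1/(s-1)}/s$. The graph is explicit, and Lagrange interpolation takes the place of all the algebraic geometry.
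\end{abstract}

\maketitle

\section{Introduction}

Write $z(m,n;s,t)$ for the greatest number of edges that a bipartite graph with parts $U$ and $V$ of sizes $m$ and $n$ can have if every $s$ vertices of $U$ have fewer than $t$ common neighbours in $V$. Estimating this function is known as the Zarankiewicz problem. The basic upper bound, due to K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}, is
\[z(m,n;s,t) = O(mn^{1-1/s} + n).\]
Here and below, implied constants may depend on $s$ and $t$, but on nothing else.

For $m=n$ and $t > s!$, the norm graphs of Koll\'ar, R\'onyai and Szab\'o~\cite{KRSz} attain this bound up to a constant factor. Alon, R\'onyai and Szab\'o~\cite{ARSz} relaxed the condition to $t > (s-1)!$ and also showed that $z(m,n;s,t) = \Omega(mn^{1-1/s})$ for $t > s!$ and $m \leq n^{1+1/s}$. Conlon~\cite{Con} asked whether, for $2 \leq s \leq t$, this lower bound persists all the way to $m = n^{t/s}$, as it does for $s=2$ by a theorem of Alon, Mellinger, Mubayi and Verstra\"ete~\cite{AMMV12}. In this direction, he proved the following.

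\begin{theorem}[Conlon~\cite{Con}] \label{thm:conlon}
If $2 \leq s \leq t$ are fixed and $m \leq n^{t^{1/(s-1)}/s(s-1)}$, then
\[z(m,n;s,t) = \Omega(mn^{1-1/s}).\]
\end{theorem}

Conlon's argument selects random polynomials one at a time. At each step, it splits the intersections of the earlier hypersurfaces into irreducible components, counts these components with B\'ezout's theorem and shows that the new polynomial is likely to reduce all of their dimensions. Bukh~\cite{B24} and Chen, Liu, Yang and Ye~\cite{CLYY} have since developed the random algebraic method further. With more geometric input, they reach $\log_n m \leq c_s t^{1/O(\log s)}$, which is a much wider range when $s$ is large and $t$ is large in terms of $s$.

The purpose of this note is to prove Theorem~\ref{thm:conlon} with neither randomness nor algebraic geometry. The proof also gains a factor of $s-1$ in the exponent.

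\begin{theorem} \label{thm:main}
If $s,t \geq 2$ are fixed and $m \leq n^{\lceil t^{1/(s-1)} \rceil/s}$, then
\[z(m,n;s,t) = \Omega(mn^{1-1/s}).\]
\end{theorem}

Our graph is a relative of the projective norm graph of~\cite{ARSz}, where $(\alpha,b)$ and $(\beta,y)$ are adjacent if $N(\alpha+\beta) = by$ and $N$ is the norm of a finite field extension. We keep the norm and the multiplicative coordinates $b$ and $y$, but replace $\beta$ by a monic polynomial $g$ over the base field and use the equation
\[N(g(\alpha)) = by.\]
This change has two effects. The degree of the extension containing $\alpha$ is no longer tied to $s$, so one side of the graph can be made far larger than the other. Moreover, the norm now factors into values of $g$ at the conjugates of $\alpha$, which allows us to count common neighbours by interpolation in one variable.

\section{Products of values of a polynomial}

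We need just one lemma. It plays the role of the key lemma of~\cite{KRSz}, which uses commutative algebra to bound the number of solutions to a different system of product equations. The statement below could be derived from B\'ezout's theorem, but we prove it directly, by the standard device of bounding the size of a set by the dimension of the space of functions on it (see, for example, \cite[Chapter~5]{CLO}). The products that span this space are of a kind studied in approximation theory under the name of L-bases~\cite{CM, LG}, though no result from that subject is needed.

\begin{lemma} \label{lem:count}
Let $r$ and $s$ be positive integers and let $K$ be a field. For $1 \leq i \leq s$ and $0 \leq j < r$, let $a_{i,j}$ and $b_i$ be elements of $K$, with $a_{i,j} \neq a_{i',j'}$ whenever $i \neq i'$. Then at most $r^s$ polynomials $h \in K[x]$ of degree less than $s$ satisfy
\[\prod_{j=0}^{r-1} h(a_{i,j}) = b_i \quad \text{for all } i = 1, \dots, s.\]
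\end{lemma}

\begin{proof}
Let $X$ be any finite set of such polynomials. For $e \in \{0, \dots, r-1\}^s$, define $M_e : X \to K$ by
\[M_e(h) = \prod_{i=1}^s \prod_{0 \leq j < e_i} h(a_{i,j}),\]
and let $W$ be the linear span of these $r^s$ functions. We will show that $W$ contains every function from $X$ to $K$, so that $|X| = \dim W \leq r^s$.

Fix $e$. For each $i$, the function $h \mapsto h(a_{i,e_i}) M_e(h)$ lies in $W$. Indeed, if $e'$ is obtained from $e$ by adding $1$ to the $i$th coordinate modulo $r$, then this function is $M_{e'}$ if $e_i < r-1$ and, by the $i$th equation, it is $b_i M_{e'}$ if $e_i = r-1$. Now the $s$ points $a_{1,e_1}, \dots, a_{s,e_s}$ are distinct, so Lagrange interpolation gives polynomials $L_1, \dots, L_s$, independent of $h$, with $h = \sum_i h(a_{i,e_i}) L_i$ for all $h \in X$. Writing $c_k(h)$ for the coefficient of $x^k$ in $h$, we obtain
\[c_k(h) M_e(h) = \sum_{i=1}^s c_k(L_i) \cdot h(a_{i,e_i}) M_e(h),\]
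and hence $c_k M_e \in W$.

As $e$ was arbitrary, $W$ is closed under multiplication by each of the functions $c_k$. It also contains $M_{(0,\dots,0)} = 1$, so it contains every polynomial in the $c_k$. Finally, given $h \in X$, choose for each $h' \in X \setminus \{h\}$ an index $k$ with $c_k(h) \neq c_k(h')$ and multiply together the corresponding functions $c_k - c_k(h')$. The product is an element of $W$ which is nonzero at $h$ and zero on the rest of $X$, and these products span all functions on $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Set $r = \lceil t^{1/(s-1)} \rceil - 1$, so that $r \geq 1$, $r^{s-1} < t$ and $m \leq n^{(r+1)/s}$. If $n < (2r)^s$, then the trivial bound $z(m,n;s,t) \geq m$ is enough. Otherwise, Bertrand's postulate provides a prime $q$ with
\[r \leq \tfrac12 n^{1/s} < q \leq n^{1/s}.\]

The conjugates of an element $\alpha \in \FF_{q^r}$ are $\alpha, \alpha^q, \dots, \alpha^{q^{r-1}}$, where repetitions are allowed. Their product is the norm $N(\alpha)$, which lies in $\FF_q$ and vanishes only for $\alpha = 0$. For $g \in \FF_q[x]$, we have $g(\alpha)^q = g(\alpha^q)$ and therefore
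\begin{equation} \label{eq:norm}
N(g(\alpha)) = \prod_{j=0}^{r-1} g(\alpha^{q^j}).
\end{equation}
The field $\FF_{q^r}$ is partitioned into classes of conjugates, each of size at most $r$. Let $A$ contain one element from each class and let $P$ be the set of monic polynomials of degree $s-1$ in $\FF_q[x]$. Our graph has parts
\[U = A \times \FF_q^* \qquad \text{and} \qquad V = P \times \FF_q^*,\]
with $(\alpha,b) \in U$ adjacent to $(g,y) \in V$ if and only if $N(g(\alpha)) = by$. Observe that $|U| \geq q^r(q-1)/r \geq q^{r+1}/(2r)$ and $|V| \leq q^s \leq n$.

A vertex $(\alpha,b)$ has exactly one neighbour $(g,y)$ for each $g \in P$ with $g(\alpha) \neq 0$. Once the other coefficients of $g$ are chosen, at most one constant term gives $g(\alpha) = 0$. Every vertex of $U$ thus has degree at least $q^{s-2}(q-1) \geq q^{s-1}/2$.

Next, suppose that the distinct vertices $(\alpha_1,b_1), \dots, (\alpha_s,b_s)$ have $T \geq 1$ common neighbours. The $\alpha_i$ are distinct, since $\alpha_i = \alpha_{i'}$ would give $b_i y = b_{i'} y$ for a common neighbour $(g,y)$, and so $b_i = b_{i'}$. By the choice of $A$, the elements $a_{i,j} = \alpha_i^{q^j}$ then satisfy the hypothesis of Lemma~\ref{lem:count}, with $K$ the algebraic closure $\oFF_q$. Take any common neighbour $(g,y)$. As $q$ is a prime greater than $r$, there are exactly $r$ elements $\lambda \in K$ with $\lambda^r = 1/y$. For each of them, \eqref{eq:norm} shows that $h = \lambda g$ satisfies
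\[\prod_{j=0}^{r-1} h(a_{i,j}) = \lambda^r N(g(\alpha_i)) = b_i \quad \text{for all } i = 1, \dots, s.\]
The $rT$ polynomials $h$ produced in this way are distinct, because $\lambda$ is the leading coefficient of $h$, and then $g = h/\lambda$ and $y = \lambda^{-r}$. Lemma~\ref{lem:count} now gives $rT \leq r^s$, that is, $T \leq r^{s-1} < t$.

It remains to adjust the sizes of the parts. Keep $\min(m,|U|)$ vertices of $U$, delete the others and add isolated vertices until the parts have sizes $m$ and $n$. Since $m \leq (2q)^{r+1} \leq 2^{r+2} r |U|$, at least $m/(2^{r+2}r)$ vertices of $U$ are kept. Hence
\[z(m,n;s,t) \geq \frac{m}{2^{r+2} r} \cdot \frac{q^{s-1}}{2} \geq \frac{mn^{1-1/s}}{2^{r+s+2}\, r},\]
which proves Theorem~\ref{thm:main} and, with it, Theorem~\ref{thm:conlon}. \qed

\vspace{3mm}
\noindent
{\bf Remark.}
One could dispense with $y$ by letting $V$ consist of all $h \in \FF_q[x]$ of degree less than $s$ and joining $(\alpha,b)$ to $h$ when $N(h(\alpha)) = b$. Lemma~\ref{lem:count} then applies with no rescaling, but it bounds the number of common neighbours by $r^s$ in place of $r^{s-1}$. Saving this factor of $r$ is what yields the power $t^{1/(s-1)}$, and the idea of saving it by means of an extra multiplicative coordinate comes from~\cite{ARSz}.

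\section{Concluding remarks}

When $t > (s-1)^{s-1}$, the range in Theorem~\ref{thm:main} includes $m=n$, so the argument above also gives an elementary proof of the following known result.

\begin{corollary}
If $s \geq 2$ and $t > (s-1)^{s-1}$ are fixed, then $z(n,n;s,t) = \Theta(n^{2-1/s})$.
\end{corollary}

Smaller values of $t$ are covered by~\cite{ARSz} and~\cite{B24}, so the interest here lies only in the proof. At the other extreme, Theorem~\ref{thm:main} does not require $t \geq s$. Taking $t = 2$ gives $z(m,n;s,s) \geq z(m,n;s,2) = \Omega(mn^{1-1/s})$ for $m \leq n^{2/s}$, a bound that Conlon~\cite{Con} deduced from the theorem of~\cite{AMMV12}.

Finally, the bound in Lemma~\ref{lem:count} is best possible. If $a_{i,j} = a_i$ for all $j$ and every $b_i$ equals $1$, then the equations say that each $h(a_i)$ is an $r$th root of unity, and there are exactly $r^s$ solutions whenever $K$ contains $r$ such roots. Getting closer to the range $m \leq n^{t/s}$ of Conlon's question by this route would therefore require either a different graph or a count that exploits more of its structure.

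\end{document}
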